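\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\sat}{sat}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\disj}{\mathbin{\dot\cup}}
\newcommand{\case}[1]{\par\smallskip\noindent\textit{#1}}

\title{Saturation numbers of hypergraph expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-uniform expansion $F^+$ of an $r$-uniform hypergraph $F$ is
obtained by adding $k-r$ private vertices to each edge. Pikhurko's general
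theorem bounds its saturation number by $O(n^{k-1})$, while a conjecture
of Tuza predicts an exponent that does not depend on $k$. We prove that
$\sat_k(n,F^+)=O(n^{r-1})$ for every $r$-uniform $F$ and every
$k\ge3r-1$. For graphs we remove the restriction on $k$: every expansion
of every graph has at most linear saturation number, and Tuza's exponent
is correct for all of them. We also confirm Tuza's exponent for every $F$
of maximum degree $\Delta$ when $k\ge r(\Delta+1)$, and for every regular
$F$ when $k\ge r(r+1)$. The proofs use many incomplete copies of $F$ that
compete for one supply of additional vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{$r$-graph} is an $r$-uniform hypergraph. Let $F$ be an $r$-graph
and let $k\ge r$. The $k$-uniform \emph{expansion} $F^+$ is formed by
adding $k-r$ new vertices to each edge of $F$, with no new vertex used
twice. Given a $k$-graph $G$, a $k$-graph is \emph{$G$-saturated} if it
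is $G$-free and the addition of any further $k$-set produces a copy of
$G$. We write $\sat_k(n,G)$ for the least number of edges in a
$G$-saturated $k$-graph on $n$ vertices, and define the saturation number
of a family in the same way. A \emph{Berge-$F$} is a $k$-graph obtained
by enlarging the edges of $F$ to distinct $k$-sets in any way. Thus $F^+$
is the Berge-$F$ with the most vertices.

The saturation numbers of cliques were found by Erd\H{o}s, Hajnal and
Moon~\cite{EHM} for graphs and by Bollob\'as~\cite{Bol} for hypergraphs.
For an arbitrary $k$-graph $G$ we have $\sat_k(n,G)=O(n^{k-1})$. This is
due to K\'aszonyi and Tuza~\cite{KT} for $k=2$ and to
Pikhurko~\cite{Pik} for all $k$.

When the forbidden hypergraphs are built on an $r$-graph, one expects the
exponent to be governed by $r$ and not by $k$. For Berge hypergraphs,
English, Gordon, Graber, Methuku and Sullivan~\cite{EGGMS} conjectured a
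linear bound when $r=2$, and English, Gerbner, Methuku and
Tait~\cite{EGMT} conjectured that
$\sat_k(n,\text{Berge-}F)=O(n^{r-1})$ for every $r$-graph $F$. After
partial results including~\cite{EGMT,GPTV}, Xie~\cite{Xie} recently
obtained the linear bound for every graph $F$.

For a single forbidden hypergraph there is an older and more precise
prediction. The \emph{local density} of a hypergraph $G$ with at least
two edges is
\[
 \lambda(G)=\min_{e\in E(G)}\ \max_{f\in E(G)\setminus\{e\}}|e\cap f|.
\]
Tuza~\cite{Tuza} showed that $\lambda(G)$ is the correct exponent if the
host is not required to be $G$-free. His conjecture for ordinary
saturation (see also~\cite{CFFS}) includes the following assertion.

\begin{conjecture}[Tuza]\label{conj:tuza}
Every $k$-graph $G$ with at least two edges satisfies
$\sat_k(n,G)=\Theta(n^{\lambda(G)})$.
\end{conjecture}

Since $\lambda(F^+)=\lambda(F)\le r-1$, the gap between this prediction
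and Pikhurko's bound is especially wide for expansions. Their Tur\'an
numbers have been studied extensively~\cite{MV}, but their saturation
numbers have not. English, Kostochka and Zirlin~\cite{EKZ} proved that
the value for the $3$-uniform expansion of a triangle lies between
$(4/3+o(1))n$ and $3n/2+O(1)$. We know of no earlier improvement of
Pikhurko's bound that applies to all graph expansions.

We obtain a bound for all $F$ whose exponent is independent of $k$.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $k\ge3r-1$. Every $r$-graph $F$ with at least one edge
satisfies
\[
 \sat_k(n,F^+)=O_{F,k}(n^{r-1}).
\]
\end{theorem}

This is sharp whenever $\lambda(F)=r-1$. For graphs we can treat every
uniformity, which settles Conjecture~\ref{conj:tuza} for all graph
expansions.

\begin{theorem}\label{thm:graphs}
Let $k\ge2$, and let $F$ be a graph with at least two edges. Then
$\sat_k(n,F^+)=\Theta(1)$ if $F$ has an isolated edge, and
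$\sat_k(n,F^+)=\Theta(n)$ otherwise.
\end{theorem}

We also determine the exponent for every $F$ in all large uniformities,
with a threshold depending only on $r$ when $F$ is nearly regular.

\begin{theorem}\label{thm:exact}
Let $r\ge2$, and let $F$ be an $r$-graph with at least two edges, minimum
degree $\delta\ge1$, maximum degree $\Delta$ and local density $\lambda$.
Then $\sat_k(n,F^+)=\Theta(n^\lambda)$ in each of the following cases:
\begin{enumerate}[(i)]
\item $k\ge r(\Delta+1)$;
\item $k\ge4r-2$ and $(\lambda+1)(\delta-1)>\lambda\Delta$;
\item $k\ge r(r+1)$ and $F$ is regular.
\end{enumerate}
\end{theorem}

Saturation numbers are not monotone in the forbidden family, so bounds
for $F^+$ and for Berge-$F$ do not follow from one another. In
particular, Theorem~\ref{thm:main} is the analogue for expansions of the
conjecture in~\cite{EGMT}; we do not settle that conjecture itself. Nor
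do we know whether Theorem~\ref{thm:main} holds for $r\ge3$ and
$r<k<3r-1$.

As in~\cite{KT,EGMT,GPTV,Xie}, we construct a hypergraph without the
forbidden configuration and bound all of its admissible extensions.
Keeping a fixed copy of most of $F$ and letting the other vertices
supply the missing part is also an established idea;
see~\cite{Tuza,GPTV} and~\cite[Construction~3.1]{Xie}.

Expansions bring an obstacle that is absent from the Berge problem. A new
edge can complete $F^+$ only if its $k-r$ additional vertices avoid the
rest of the copy. The fixed part must therefore be replicated, and the
replicas may combine to form $F^+$. To control this, we make all replicas
draw their additional vertices from the same $|E(F)|$ sets, each of which
can serve only one edge. Any copy of $F^+$ then comes from $F$ by losing
a prescribed edge and repeating another. Counting vertices and comparing
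degrees shows that this is impossible.

Section~\ref{sec:prelim} contains notation and three elementary bounds.
Section~\ref{sec:main} describes the construction and proves
Theorems~\ref{thm:main} and~\ref{thm:exact}. Section~\ref{sec:graphs}
treats graphs in uniformities three and four.

\section{Preliminaries}\label{sec:prelim}

Throughout, hypergraphs have no repeated edges, $F$ and $k$ are fixed,
and $n$ is large. We assume that $F$ has no isolated vertices, as these
are irrelevant for large $n$. We also assume that $F$ has at least two
edges, since a single edge has saturation number zero.

The degree of $x$ in $F$ is $d_F(x)$. A \emph{leaf} is a vertex of degree
one, and an edge is \emph{full} if it contains no leaf. The \emph{weight}
of an edge $e$ is
\begin{equation}\label{eq:weight}
 w_F(e)=\sum_{x\in e}d_F(x)=r+\sum_{f\in E(F)\setminus\{e\}}|f\cap e|.
\end{equation}
Two distinct edges of $F^+$ share at most $r-1$ vertices. The leaves in
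one edge are interchangeable, so deleting any $k-r$ leaves from each edge
of a copy of $F^+$ gives an $r$-graph isomorphic to $F$. A $k$-set $h$
\emph{completes} $F^+$ in $\HH$ if $\HH+h$ contains $F^+$.

\begin{lemma}\label{lem:extension}
Let $\HH_0$ be an $F^+$-free $k$-graph on $n$ vertices, and let $Y$
contain all but $O(1)$ of its vertices. If every $k$-set with more than
$s$ vertices in $Y$ completes $F^+$, then $\sat_k(n,F^+)=O(n^s)$.
\end{lemma}

\begin{proof}
A maximal $F^+$-free extension of $\HH_0$ is saturated, and each of its
edges has at most $s$ vertices in $Y$. There are $O(n^s)$ such sets.
\end{proof}

The next bound is standard~\cite{Tuza,EGMT}. It gives the lower bounds in
all our theorems.

\begin{lemma}\label{lem:lower}
We have $\sat_k(n,F^+)=\Omega(n^{\lambda})$, where $\lambda=\lambda(F)$.
\end{lemma}

\begin{proof}
If $\HH$ is saturated, every $k$-set shares at least $\lambda$ vertices
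with some edge of $\HH$. Hence
$\binom nk\le|E(\HH)|\binom k\lambda\binom n{k-\lambda}$.
\end{proof}

When $k$ is large compared with the degrees, a shortage of vertices is
enough to exclude $F^+$.

\begin{lemma}\label{lem:large}
Let $e$ attain the minimum in the definition of $\lambda=\lambda(F)$. If
$k\ge\lambda+w_F(e)$, then $\sat_k(n,F^+)=O(n^\lambda)$.
\end{lemma}

\begin{proof}
Put $m=|E(F)|$, and note that $k-r\ge\lambda$. Split the vertex set into
$Z$ and $Y$ with $|Z|=|V(F^+)|-\lambda m-1$. Let $\HH_0$ consist of all
$k$-sets with at most $\lambda$ vertices in $Y$. Any $m$ edges cover at
most $|Z|+\lambda m$ vertices, so $\HH_0$ is $F^+$-free.

Let $h$ be a $k$-set with $|h\cap Y|>\lambda$. Map the expansion of $e$
bijectively onto $h$, placing $e$ inside $Z$ if $|h\cap Z|\ge r$. For
$f\ne e$, let $a_f\le\lambda$ be the number of vertices of $f\cap e$
placed in $Y$. Send $\lambda-a_f$ of the vertices added to $f$ to unused
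vertices of $Y$. The number of vertices now in $Y$ is
\[
 |h\cap Y|+\lambda(m-1)-\sum_{f\ne e}a_f.
\]
If $|h\cap Z|\ge r$, the sum vanishes. Otherwise $|h\cap Y|\ge k-r+1$,
and the sum is at most $w_F(e)-r$ by~\eqref{eq:weight}. In both cases the
displayed number exceeds $\lambda m$, so all remaining vertices fit into
$Z\setminus h$. Every edge other than $h$ then has exactly $\lambda$
vertices in $Y$. Thus $h$ completes $F^+$, and
Lemma~\ref{lem:extension} applies.
\end{proof}

\section{The construction and proofs of Theorems~\ref{thm:main}
and~\ref{thm:exact}}\label{sec:main}

\subsection{The construction}

\begin{construction}\label{con:layers}
Fix an edge $e$ of an $r$-graph $F$ and a set $I\subseteq e$. Put
$X=V(F)\setminus e$ and $E'=E(F)\setminus\{e\}$. Let $U$ be a finite set.
A \emph{scheme} is a map $\pi$ assigning pairwise disjoint sets
$\pi(f)\subseteq U$, each of size at least $k-r$, to the edges $f\in E'$.

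Choose finitely many \emph{layers}. Each layer $\alpha$ has a scheme
$\pi_\alpha$ and its own copy $X_\alpha=\{x_\alpha:x\in X\}$ of $X$.
These copies are disjoint from each other and from $U$, and none of the
choices depends on $n$. Let $Y$ consist of the remaining vertices. The
edges of $\HH_0$ are the $k$-sets
\begin{equation}\label{eq:edges}
 \{x_\alpha:x\in f\setminus e\}\disj P\disj T,
\end{equation}
where $\alpha$ is a layer, $f\in E'$, and
\[
 P\subseteq\pi_\alpha(f),\qquad |P|=k-r,\qquad
 |T|=|f\cap e|,\qquad |T\cap Y|\ge|f\cap I|.
\]
We say that this edge has \emph{layer} $\alpha$, \emph{type} $f$ and
\emph{pad} $P$.
\end{construction}

Except in the proof of Theorem~\ref{thm:exact}, we take $I=e$, so that
$T\subseteq Y$. A layer $\alpha$ \emph{avoids} a set $h$ if
$X_\alpha\cap h=\varnothing$ and $|\pi_\alpha(f)\setminus h|\ge k-r$ for
every $f\in E'$.

\begin{lemma}\label{lem:complete}
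If a $k$-set $h$ satisfies $|h\cap Y|\ge|I|$ and is avoided by some
layer, then $h$ completes $F^+$ in $\HH_0$. When $I=e$, this holds even
if $h$ has vertices outside $V(\HH_0)$.
\end{lemma}

\begin{proof}
Let $\alpha$ avoid $h$, and choose an injection $\varphi:e\to h$ with
$\varphi(I)\subseteq Y$. For each $f\in E'$, take the
edge~\eqref{eq:edges} with a pad disjoint from $h$ and with
$T=\varphi(f\cap e)$. These edges and $h$ form a copy of $F^+$.
\end{proof}

For $k\ge2r$, the \emph{standard choice} of layers is as follows. Let $U$
be the disjoint union of sets $U_f$ of size $2k-3r$, one for each
$f\in E(F)$, including $f=e$. For $g\in E(F)$, define the scheme
\[
 \pi^g(f)=
 \begin{cases}
  U_f,&f\ne g,\\
  U_e,&f=g,
 \end{cases}
 \qquad f\in E'.
\]
Thus $\pi^g$ uses all the sets except $U_g$. Take $k+1$ layers with each
of these schemes.

\begin{lemma}\label{lem:standard}
Suppose that $k\ge4r-1-|I|$, and make the standard choice.
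\begin{enumerate}[(a)]
\item Every $k$-set with at least $|I|$ vertices in $Y$ completes $F^+$.
\item Suppose that $\KK\subseteq\HH_0$ is a copy of $F^+$, and fix a
representation~\eqref{eq:edges} of each of its edges. Then the pads are
pairwise disjoint. One type $g\in E'$ occurs twice, in different layers,
and every other type occurs once. Moreover, $|V(\KK)\cap Y|\le|g\cap e|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h$ be such a set. If $|U_f\setminus h|<k-r$, then
$|U_f\cap h|\ge k-2r+1$. This happens for at most one $f$, because
$2(k-2r+1)>k-|I|$. Choose $g$ so that it happens for no $f\ne g$. One of
the $k+1$ layers with scheme $\pi^g$ has $X_\alpha\cap h=\varnothing$,
and this layer avoids $h$. Apply Lemma~\ref{lem:complete}.

(b) Two pads in the same set $U_f$ share at least
$2(k-r)-(2k-3r)=r$ vertices. Hence the $m=|E(F)|$ edges of $\KK$ use each
of the $m$ sets $U_f$ exactly once. For $f\in E'$, the edge using $U_f$
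has type $f$, and its layer does not have scheme $\pi^f$. The edge using
$U_e$ has some type $g\in E'$, and its layer has scheme $\pi^g$. This
proves the assertions about pads and types.

Every $x\in X$ lies in an edge of $E'$ and so has a copy in $\KK$. Every
$x\in g\setminus e$ has at least two. Counting pads, layer vertices and
vertices of $Y$, we obtain
\[
 m(k-r)+|X|+r=|V(\KK)|
 \ge m(k-r)+|X|+|g\setminus e|+|V(\KK)\cap Y|.
\]
Therefore $|V(\KK)\cap Y|\le r-|g\setminus e|=|g\cap e|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Lemma~\ref{lem:extension}, it is enough to find an $F^+$-free $\HH_0$
in which every $k$-set with at least $r$ vertices in $Y$ completes $F^+$.

\case{Case 1: $F$ has a full edge.}
Let $e$ have maximum weight among the full edges, take $I=e$, and make
the standard choice. By Lemma~\ref{lem:standard}(a), we need only show
that $\HH_0$ is $F^+$-free.

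Suppose that $\KK\subseteq\HH_0$ is a copy of $F^+$. Let $g$ be the
repeated type given by Lemma~\ref{lem:standard}(b), and put
$O=V(\KK)\cap Y$. An edge of type $g$ has $|g\cap e|$ vertices in $Y$.
Thus $|O|=|g\cap e|\le r-1$, and both edges of type $g$ contain $O$. The
pads consist of leaves of $\KK$, so deleting them leaves an $r$-graph
$F'\cong F$.

We claim that both edges of type $g$ are full in $F'$. If $f\in E(F)$
contains a leaf $x$, then $f\ne e$ and $x\in X$, since $e$ is full. No
type occurs twice in one layer, so the copy of $x$ in any edge of type
$f$ is a leaf of $F'$. Thus each non-full edge of $F$ accounts for a
non-full edge of $F'$, and $g$ would account for two. As $F$ and $F'$
have equally many non-full edges, $g$ is full in $F$ and $F'$ has no
further non-full edges. This proves the claim.

By~\eqref{eq:weight},
\[
 \sum_{y\in O}d_{F'}(y)=\sum_{f\in E'}|f\cap e|+|g\cap e|
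 =w_F(e)-r+|O|.
\]
Let $g'$ be an edge of $F'$ of type $g$. Its $r-|O|$ vertices outside $O$
have degree at least two, so
\[
 w_{F'}(g')\ge w_F(e)-r+|O|+2(r-|O|)>w_F(e).
\]
Since $g'$ is full and $F'\cong F$, this contradicts the choice of $e$.

\case{Case 2: every edge of $F$ contains a leaf.}
Put $m=|E(F)|$ and $t=k-r+1\ge2r$. Let $j$ be the largest number of
vertices of degree exactly two shared by two distinct edges of $F$, and
let $e,f$ attain it. Then $0\le j\le r-1$. Take disjoint sets
$U_1,\ldots,U_{m-1}$ of size $2t-j-1$, and let $Y$ consist of the
remaining vertices. The edges of $\HH_0$ are the unions of a $t$-subset
of some $U_i$ and an $(r-1)$-subset of $Y$.

In a copy of $F^+$, two edges would use the same $U_i$ and share at least
$j+1$ of its vertices. One of these vertices has degree at least three in
the copy, so a third edge uses $U_i$. Each of the three edges has at most
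$r-1$ vertices that are not leaves. Together they therefore cover at
least
\[
 3(t-r+1)+(r-1)=3t-2(r-1)>|U_i|
\]
vertices of $U_i$, which is impossible. Hence $\HH_0$ is $F^+$-free.

Now let $|h\cap Y|\ge r$, so that $|h\setminus Y|\le t-1$. If
$|U_i\setminus h|<t$, then $|U_i\cap h|\ge t-j$. Since $2(t-j)>t-1$, we
may assume that this does not happen for any $i\ge2$. Also
$|U_1\setminus h|\ge t-j$. We can thus choose $t$-sets $P_i\subseteq U_i$
with $|P_1\cap h|\le j$ and $P_i\cap h=\varnothing$ for $i\ge2$.

Map $|P_1\cap h|$ of the degree-two vertices of $e\cap f$ onto
$P_1\cap h$. Map the other non-leaves of $e$ into $h\cap Y$, and all
remaining non-leaves of $F$ into $Y\setminus h$, injectively. Represent
$e$ by $h$. Give $P_1$ to $f$, and give $P_2,\ldots,P_{m-1}$ to the other
edges, one each. To each $P_i$ add the images in $Y$ of the non-leaves of
its edge, of which there are at most $r-1$. Then fill it to a $k$-set
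with unused vertices of $Y\setminus h$. The resulting edges and $h$ form
a copy of $F^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

\begin{proof}
Lemma~\ref{lem:lower} gives the lower bound. Let $e$ attain the minimum
in the definition of $\lambda$. Since $\lambda+w_F(e)<r(\Delta+1)$,
part~(i) follows from Lemma~\ref{lem:large}.

For~(ii), take any $I\subseteq e$ of size $\lambda+1$ and make the
standard choice. Suppose that $\KK\subseteq\HH_0$ is a copy of $F^+$, and
put $O=V(\KK)\cap Y$. By Lemma~\ref{lem:standard}(b), every type occurs
and $|O|\le\lambda$. Hence
\[
 \lambda\Delta\ge\sum_{y\in O}d_\KK(y)\ge\sum_{f\in E'}|f\cap I|
 =\sum_{x\in I}(d_F(x)-1)\ge(\lambda+1)(\delta-1),
\]
contrary to the hypothesis. Thus $\HH_0$ is $F^+$-free, and
Lemmas~\ref{lem:standard}(a) and~\ref{lem:extension} give the upper bound.

For~(iii), apply~(i) if $\Delta\le r$. If $\Delta>r$, then
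$\Delta>\lambda+1$, so $(\lambda+1)(\Delta-1)>\lambda\Delta$. As
$r(r+1)\ge4r-2$, part~(ii) applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:graphs}}\label{sec:graphs}

The lower bounds follow from Lemma~\ref{lem:lower}, and
Lemma~\ref{lem:large} covers graphs with an isolated edge. It remains to
prove the bound $O(n)$. This holds for $k=2$ by~\cite{KT} and for $k\ge5$
by Theorem~\ref{thm:main}, so let $k\in\{3,4\}$.

Let $b$ be the maximum of $|V(J^+)|$ over the components $J$ of $F$. Let
$G$ be the union of the components attaining this maximum, let $q$ be
their number, and put $m=|E(G)|$.

\begin{lemma}\label{lem:reduce}
Suppose that for all large $n$ there is a $G^+$-free $k$-graph $\HH_0$
on $n$ vertices, with a set $Y$ of all but $O(1)$ vertices, such that
every $k$-set with at least two vertices in $Y$ completes $G^+$, even if
it has vertices outside $V(\HH_0)$. Then $\sat_k(n,F^+)=O(n)$.
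\end{lemma}

\begin{proof}
Add $|V(F)|+k$ disjoint complete $k$-graphs, each on $b-1$ new vertices.
None contains a component of $G^+$, so the result is $F^+$-free. A
$k$-set meets at most $k$ of the new cliques, and the others can hold the
remaining components of $F^+$. Apply Lemma~\ref{lem:extension}.
\end{proof}

Once an edge $e=uv$ is fixed, we call another edge \emph{outer} if it
meets $e$ and \emph{inner} otherwise. We use the same words for edges of
$\HH_0$, according to their types. In Construction~\ref{con:layers} we
always take $I=e$.

\subsection{Uniformity four}

\case{Case 1: a component $J$ of $G$ has a leaf.}
Here the familiar construction by disjoint cliques works. Take one
complete $4$-graph on $qb-1$ vertices. Partition all but fewer than $b-1$
of the other vertices into blocks of size $b-1$, and make each block
complete. This hypergraph is $G^+$-free.

Suppose that a $4$-set $h$ meets two blocks, and let $B$ be one of them.
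Removing a pendant edge and three of its leaves from $J^+$ leaves its
fourth vertex and $b-4$ other vertices. Place the former in $h\cap B$ and
the latter in $B\setminus h$, which has size at least $b-4$. With $h$,
this gives $J^+$. The first clique has at least $(q-1)b$ vertices outside
$h$, so it holds the rest of $G^+$. Blocks missing $h$ hold the smaller
components. Hence every edge of an $F^+$-free extension meets at most one
block, and there are $O(n)$ such edges.

\case{Case 2: $G$ has minimum degree at least two.}
Apply Construction~\ref{con:layers} to $G$ with $e=uv$, where $u$ has
maximum degree in $G$. Let $U$ consist of disjoint pairs $U_f$ for
$f\in E'$ and two spare pairs. Use every scheme that sends each $f$ to
$U_f$ or to a spare pair, and take three layers with each scheme. A
$4$-set with at least two vertices in $Y$ meets at most two pairs and at
most two sets $X_\alpha$, so some layer avoids it. By
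Lemmas~\ref{lem:complete} and~\ref{lem:reduce}, it is enough to exclude
$G^+$.

Suppose that $\KK\subseteq\HH_0$ is a copy of $G^+$, and put
$O=V(\KK)\cap Y$. Its $m$ pads are distinct, so edges of the same type
have different layers. At least $m-2$ of the $m-1$ pairs $U_f$ are used,
so at most one type is missing. Since $G$ has no leaf, every $x\in X$ has
a copy in $\KK$, and $O\ne\varnothing$. Some type is repeated, so some
$x\in X$ has two copies. But $\KK$ has only $|X|+2$ vertices outside its
pads. Therefore $O$ is a single vertex $z$, and only one vertex of $X$
has two copies. In particular, no inner type is repeated. At least
$d_G(u)+d_G(v)-1$ edges of $\KK$ are then outer, and they all contain
$z$. This gives $d_\KK(z)>d_G(u)$, a contradiction.

\subsection{Uniformity three}

A pad is now a single vertex, so two edges in a copy of $F^+$ may have
the same pad. We distinguish cases according to the triangles of $F$. A
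\emph{friendship graph} consists of one or more triangles sharing one
vertex and otherwise disjoint.

\case{Case 1: some edge $e=uv$ of $F$ lies in no triangle.}
Take the set $X=V(F)\setminus e$, a vertex $p_f$ for each edge $f\ne e$,
and one more vertex $s$. Let $Y$ consist of the remaining vertices. For
each inner edge $f=xy$, put all triples in $\{x,y,p_f,s\}$ into $\HH_0$.
For each outer edge $f$, with endpoint $x\in X$, put in all triples
containing $\{x,p_f\}$. Any two triples added for the same $f$ share two
vertices. There are only $|E(F)|-1$ choices of $f$, so $\HH_0$ is
$F^+$-free.

Let $h=\{y_1,y_2,a\}$ with $y_1,y_2\in Y$. Start with the map that sends
$u,v$ to $y_1,y_2$, fixes $X$, expands $e$ by $a$, and expands each
$f\ne e$ by $p_f$. If $a\in Y\cup\{s\}$, this embeds $F^+$ in $\HH_0+h$.
Otherwise modify it as follows.
\begin{itemize}
\item If $a=p_f$ for an inner edge $f$, or if $a\in X$ lies in no outer
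edge, replace $a$ by $s$ in every triple other than $h$.
\item If $a\in X$ lies in an outer edge $f$, then $f$ is unique, because
$e$ is in no triangle. By symmetry let $f=au$. Send $u$ to $a$, send $a$
to $s$, and expand $e$ by $y_1$.
\item If $a=p_f$ for an outer edge $f$, say $f=xu$, send $u$ to $p_f$.
Expand $e$ by $y_1$, and expand $f$ by an unused vertex of $Y$.
\end{itemize}
In each case $h$ completes $F^+$, and Lemma~\ref{lem:extension} applies.

From now on every edge of $G$ lies in a triangle. In a copy of $G^+$, or
of one of its components, call the vertices of degree at least two
\emph{core vertices}. Each triple has exactly two core vertices, and
these pairs form the \emph{core graph}.

\case{Case 2: a component $J$ of $G$ is a friendship graph.}
Let $e=uv$ be an edge of $J$ whose ends have degree two, and let $w$ be
their common neighbor. Apply Construction~\ref{con:layers} to $J$ with
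two layers, taking all the sets $\pi_\alpha(f)$ to be distinct
singletons. Add a complete $3$-graph on $qb-1$ new vertices. A triple
with at least two vertices in $Y$ is avoided by one of the layers and
misses at least $(q-1)b$ vertices of the clique. It therefore completes
$G^+$.

Consider a copy of a component of $G^+$ outside the clique. Triples with
the same pad share two vertices, so no pad is a core vertex. A vertex of
$Y$ can thus be adjacent in the core graph only to the two copies of $w$,
which are not adjacent. Hence no outer triple is used. The inner triples
of a layer cover fewer than $b$ vertices, so no such copy exists. The
clique cannot hold all $q$ components, and Lemma~\ref{lem:reduce} applies.

\case{Case 3: no component of $G$ is a friendship graph.}
Let $u$ have maximum degree in $G$. It has a neighbor $v$ of degree at
least three, since otherwise its component would be a friendship graph.
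Put $e=uv$. The number of outer edges is
\begin{equation}\label{eq:outer}
 \ell=d_G(u)+d_G(v)-2>d_G(u).
\end{equation}
Apply Construction~\ref{con:layers} to $G$ with
$U=\{p_f:f\in E'\}\cup\{s_0,s_1,s_2\}$, identifying singletons with their
elements. Take two layers with each of the following schemes:
\begin{itemize}
\item the scheme $f\mapsto p_f$;
\item for each inner edge $g$, the same scheme with $g$ sent to $s_0$;
\item for each $x\in X$ on an outer edge, the same scheme with the one or
two outer edges at $x$ sent to $s_1$, or to $s_1$ and $s_2$.
\end{itemize}
Every triple with at least two vertices in $Y$ is avoided by some layer.
By Lemmas~\ref{lem:complete} and~\ref{lem:reduce}, it is enough to
exclude $G^+$. Suppose that $\KK\subseteq\HH_0$ is a copy of it. Two
edges of $\KK$ with the same type, or with the same pad, have different
layers.

We first describe a core vertex $p\in U$. Call $s_1$ and $s_2$
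\emph{mates}, and do the same for $p_{xu}$ and $p_{xv}$ whenever $x$ is a
common neighbor of $u$ and $v$. Consider a triangle of the core graph
through $p$. The two triples representing its edges at $p$ have different
layers. Its other two vertices lie outside $U$ and in a common triple, so
one is a layer vertex $x_\alpha$ and the other is some $y\in Y$. The
triple representing $py$ is outer. No pad serves both inner and outer
edges, so the triple representing $px_\alpha$ is outer too. The edge
$x_\alpha y$ is then represented by a second outer triple at $x_\alpha$,
whose pad is the mate of $p$. This mate is a leaf of $\KK$, so it
determines $x_\alpha$ and $y$. Hence $p$ lies in exactly one triangle and
has degree two. Discard the triple representing $py$; its layer vertex is
a leaf.

Do this for each of the $t$ core vertices in $U$. The remaining $m-t$
triples have distinct pads, and their layer vertices are exactly the core
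vertices outside $U\cup Y$. Let $\mu(f)$ be the number of remaining
triples of type $f$. For $x\in X$, let $\nu(x)$ be the number of copies
of $x$ that are core vertices, so that $\nu(x)\ge\mu(f)$ whenever
$x\in f$. Let $O$ be the set of core vertices in $Y$. Each core vertex in
$U$ lies in one remaining outer triple, which misses $O$, and in one
discarded triple, which meets $O$. Thus
\begin{equation}\label{eq:degrees}
 \sum_{y\in O}d_\KK(y)=\sum_{f\text{ outer}}\mu(f).
\end{equation}

Let $M$ be the number of types with $\mu(f)=0$, and put
\[
 D=\sum_{f\in E'}\max\{\mu(f)-1,0\},\qquad
 \sigma=\sum_{x\in X}\max\{\nu(x)-1,0\},\qquad
 S=\{x\in X:\nu(x)=0\}.
\]
Counting remaining triples and core vertices gives
\begin{equation}\label{eq:counts}
 M=t+D-1,\qquad |S|=\sigma+t+|O|-2.
\end{equation}
Write $D=D_0+D_1$, where $D_0$ and $D_1$ are the contributions of the
inner and outer types. Each repetition uses one of $s_0,s_1,s_2$, so
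$D_0\le1$ and $D_1\le2$. Moreover, $\sigma\ge1$ if $D\ge1$, and
$\sigma\ge2$ if $D_0=1$. It follows that
\begin{equation}\label{eq:repeats}
 D\le\sigma+1,\qquad\text{with equality only if }D_1=2.
\end{equation}
Also $O\ne\varnothing$. Otherwise all outer types would be missing
by~\eqref{eq:degrees}, whereas $t=0$ and $D\le1$ would give $M\le0$.

We claim that $|O|=1$ and that at most $D_1$ outer types are missing.
Suppose first that $S=\varnothing$. Since $M\ge0$, we have $t+D\ge1$ and
hence $t+\sigma\ge1$. Now~\eqref{eq:counts} gives $|O|=1$ and
$t+\sigma=1$. Thus $D_0=0$ and $M=t+D_1-1\le D_1$, as claimed.

Suppose next that $S\ne\varnothing$, and let $c$ be the number of edges
of $G$ with exactly one end in $S$. Every edge meeting $S$ is a missing
type, and the number of these edges is
\[
 \frac12\Bigl(c+\sum_{x\in S}d_G(x)\Bigr)\ge|S|+\frac c2.
\]
This number exceeds $|S|$. Indeed, equality with $|S|$ would make $S$ a
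union of cycle components, which must be triangles and have been
excluded. By~\eqref{eq:counts} and~\eqref{eq:repeats},
\[
 1\le M-|S|=D-\sigma-|O|+1\le2-|O|.
\]
Hence $|O|=1$, $D_1=2$ and $M=|S|+1$. The missing types are therefore
exactly the edges meeting $S$, and $c\le2$. Each outer edge meeting $S$
is counted by $c$, so the claim follows again.

Let $O=\{z\}$. The claim, together with~\eqref{eq:degrees}
and~\eqref{eq:outer}, gives $d_\KK(z)\ge\ell>d_G(u)$. This contradicts
the choice of $u$ and proves Theorem~\ref{thm:graphs}.\qed

\section*{Declaration on the use of generative AI}
This manuscript, including its proofs, was produced by an AI system. It
has not been refereed.

\begin{thebibliography}{99}
\bibitem{Bol} B.~Bollob\'as, On generalized graphs,
\emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.

\bibitem{CFFS} B.~L.~Currie, J.~R.~Faudree, R.~J.~Faudree and
J.~R.~Schmitt, A survey of minimum saturated graphs,
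\emph{Electron. J. Combin.}, Dynamic Survey DS19, second edition, 2021.

\bibitem{EGMT} S.~English, D.~Gerbner, A.~Methuku and M.~Tait, Linearity
of saturation for Berge hypergraphs, \emph{European J. Combin.} 78
(2019), 205--213.

\bibitem{EGGMS} S.~English, P.~Gordon, N.~Graber, A.~Methuku and
E.~C.~Sullivan, Saturation of Berge hypergraphs, \emph{Discrete Math.}
342 (2019), 1738--1761.

\bibitem{EKZ} S.~English, A.~Kostochka and D.~Zirlin, Saturation for the
$3$-uniform loose $3$-cycle, arXiv:2202.07149.

\bibitem{EHM} P.~Erd\H{o}s, A.~Hajnal and J.~W.~Moon, A problem in graph
theory, \emph{Amer. Math. Monthly} 71 (1964), 1107--1110.

\bibitem{GPTV} D.~Gerbner, B.~Patk\'os, Zs.~Tuza and M.~Vizer, On
saturation of Berge hypergraphs, arXiv:2103.08437.

\bibitem{KT} L.~K\'aszonyi and Zs.~Tuza, Saturated graphs with minimal
number of edges, \emph{J. Graph Theory} 10 (1986), 203--210.

\bibitem{MV} D.~Mubayi and J.~Verstra\"ete, A survey of Tur\'an problems
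for expansions, in \emph{Recent Trends in Combinatorics}, Springer, 2016,
117--143.

\bibitem{Pik} O.~Pikhurko, The minimum size of saturated hypergraphs,
\emph{Combin. Probab. Comput.} 8 (1999), 483--492.

\bibitem{Tuza} Zs.~Tuza, Asymptotic growth of sparse saturated structures
is locally determined, \emph{Discrete Math.} 108 (1992), 397--402.

\bibitem{Xie} T.~Xie, A linear upper bound for Berge saturation numbers,
arXiv:2610.11409.
\end{thebibliography}
\end{document}
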